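\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The spectrum of quantum Coxeter mutations and quantum $Y$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectrum of the quantum Coxeter mutation of every acyclic exchange matrix of infinite type. For every $\hbar>0$ and in every Weyl representation, it is a bilateral shift of infinite multiplicity. The same holds for every non-periodic quantum Zamolodchikov $Y$-system in which one of the two Cartan matrices is of finite type. Both results follow from a criterion for arbitrary mutation loops, which is a finite system of linear inequalities. The proof uses neither integrability nor eigenfunctions, so it also covers the wild types.
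\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A mutation loop is a sequence of mutations that restores an exchange matrix up to relabeling. It defines a birational Poisson map. Coxeter mutations, $Y$-systems, $Q$-systems and Somos recurrences all arise in this way. Fock and Goncharov \cite{FG}, extending the quantum Teichm\"uller theory of \cite{CF,Kas98}, attach to each loop and each $\hbar>0$ a unitary operator built from Faddeev's quantum dilogarithm \cite{Fad}. This operator is the time evolution of the quantized system, and the basic problem about it is to find its spectrum. If the loop is periodic, then a power of the operator is a scalar \cite{FG,KN}. For non-periodic loops, the answer is known in some integrable cases.

In \cite{Kas01}, Kashaev diagonalizes the quantum Dehn twist, which is the loop of the Kronecker quiver, and finds a continuous spectrum; see also \cite{FV}. In \cite{FK}, the evolution operator of the quantum discrete Liouville model is related to the same Dehn twist.

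In \cite{SS17,SS18}, Schrader and Shapiro treat the Dehn twist for $\mathrm{PGL}_n$, that is, the $Q$-system of type $\mathsf A$. They diagonalize it together with the $q$-deformed open Toda chain.

These works use commuting Hamiltonians and explicit eigenfunctions. No such tools are known for a wild quiver. As far as we know, the spectral type has not been determined even for the quiver with two vertices and three arrows.

On the classical side, periodicity is well understood \cite{FZ03,Kel}. Galashin and Pylyavskyy \cite{GP} prove that a bipartite recurrent quiver is periodic exactly when it has a positive strictly subadditive labeling. Chin \cite{Chi} extends their classification to skew-symmetrizable matrices, and Mizuno \cite{Miz} shows that a similar positivity is necessary for the periodicity of general $T$-systems. We will see that a different kind of labeling controls the quantum spectrum.

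\subsection{The results}

We say that a unitary operator has \emph{countable Lebesgue spectrum} if it is unitarily equivalent to the bilateral shift on $\ell^2(\Z)\otimes\ell^2(\mathbb N)$. Such an operator has no eigenvalues and no singular continuous spectrum. The word \emph{quantization} is made precise in Definition~\ref{def:quantization}. It includes the operators of \cite{FG}, and also their analogues in each irreducible Weyl representation that the loop preserves. All statements hold for every $\hbar>0$.

Our first result solves the spectral problem for Coxeter mutations.

\begin{theorem}[Theorem~\ref{thm:coxeter}]\label{intro:coxeter}
Let $B$ be an indecomposable acyclic skew-symmetrizable matrix. If $B$ is of finite type, then its Coxeter mutation is periodic. Otherwise, every quantization of the Coxeter mutation has countable Lebesgue spectrum.
\end{theorem}

A Zamolodchikov $Y$-system is given by a bipartite recurrent matrix, which amounts to two commuting Cartan matrices $2-\Gamma$ and $2-\Delta$. Let $\rho_\Gamma$ and $\rho_\Delta$ be the spectral radii of $\Gamma$ and $\Delta$. Finite, affine and indefinite type correspond to $\rho<2$, $\rho=2$ and $\rho>2$.

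\begin{theorem}[Theorem~\ref{thm:bipartite}]\label{intro:bipartite}
Let $B$ be an indecomposable bipartite recurrent matrix. If
\[
\min(\rho_\Gamma,\rho_\Delta)\le 2\le\max(\rho_\Gamma,\rho_\Delta)
\quad\text{and}\quad \rho_\Gamma\ne\rho_\Delta,
\]
then every quantization of its bipartite loop has countable Lebesgue spectrum. In particular, if one of the two Cartan matrices is of finite type, then either the loop is periodic or all its quantizations have countable Lebesgue spectrum.
\end{theorem}

The periodic alternatives in these two theorems are known results. The spectral statements are new, apart from the integrable cases mentioned above. They come from a criterion that applies to any mutation loop.

A \emph{labeling} assigns a real number to each cluster variable along the loop, periodically. Consider a mutation at $k$ that replaces the label $p_k$ by $p_k'$. We call the labeling \emph{monotone} if at every such mutation
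\begin{equation}\label{eq:intro}
\sum_j[b_{kj}]_+\,p_j\ \le\ p_k+p_k'\ \le\ \sum_j[-b_{kj}]_+\,p_j,
\end{equation}
and at least one of all these inequalities is strict. Here $[b]_+=\max(b,0)$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
If a mutation loop has a monotone labeling, then each of its quantizations has countable Lebesgue spectrum.
\end{theorem}

Classically, \eqref{eq:intro} says that a certain monomial in the $y$-variables increases along every positive orbit. The main point is that this survives quantization with no error term. The reason is that the quantum logarithm has positive real part on a strip. Absolute continuity then follows by the positive commutator method of Putnam \cite{Put} and Kato \cite{Kat}. The multiplicity is found by testing the resulting inequality on states far out in phase space.

The two differences in \eqref{eq:intro} play the role of dihedral angles. Using positive angles as imaginary shifts of the quantum dilogarithm is an idea familiar from the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}.

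We also identify the obstruction to \eqref{eq:intro}. A labeling is \emph{additive} if $p_k+p_k'$ always equals both sums, and \emph{strictly subadditive} if it always exceeds both.

\begin{theorem}[Theorem~\ref{thm:alternative}]\label{intro:alternative}
Let $\gamma$ be a mutation loop with no nonzero additive labeling. Then $\gamma$ has either a monotone labeling or a strictly subadditive labeling, but not both.
\end{theorem}

We do not determine the spectrum of every non-periodic loop. Theorem~\ref{intro:bipartite} omits two non-periodic cases. When both Cartan matrices are affine, its conclusion can fail (Example~\ref{ex:affine}). When both are indefinite, the bipartite loop has no monotone labeling, and we leave the problem open.

\subsection{Organization of the paper}

Section~\ref{sec:loops} fixes conventions for mutation loops and their quantization. Section~\ref{sec:labelings} studies labelings and proves Theorem~\ref{intro:alternative}. Section~\ref{sec:spectrum} contains the analysis and proves Theorem~\ref{intro:main}. In Section~\ref{sec:applications} we deduce Theorems~\ref{intro:coxeter} and~\ref{intro:bipartite}, and then treat further $Y$-systems.

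\section{Mutation loops and their quantization}\label{sec:loops}

We refer to \cite{FZ07} for cluster algebras and to \cite{FG} for their quantization. Throughout, $\hbar$ is a positive real number.

\subsection{Basics on mutation loops}

Let $B=(b_{ij})$ be an $n\times n$ integer matrix, and let $d_1,\dots,d_n$ be positive numbers with $d_ib_{ij}=-d_jb_{ji}$. The \emph{mutation} $\mu_kB=(b'_{ij})$ is given by
\[
b'_{ij}=\begin{cases}
-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+&\text{otherwise}.
\end{cases}
\]
On the logarithms $x_j=\log y_j$ of the $y$-variables it acts by
\begin{equation}\label{eq:classical}
x_k'=-x_k,\qquad x_j'=x_j+[b_{kj}]_+x_k-b_{kj}\log(1+e^{x_k})\quad(j\ne k).
\end{equation}

\begin{definition}
Let $k_1,\dots,k_N$ be indices, where $N\ge1$. Put $B(0)=B$ and $B(t)=\mu_{k_t}B(t-1)$. Together with a permutation $\nu$, these indices form a \emph{mutation loop} $\gamma$ if
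\[
b_{\nu(i)\nu(j)}(N)=b_{ij}\quad\text{and}\quad d_{\nu(i)}=d_i\qquad\text{for all }i,j.
\]
The loop is \emph{periodic} if the map $y_i\mapsto y_{\nu(i)}(N)$ has finite order.
\end{definition}

Let $V=\R^n$, with basis $e_1,\dots,e_n$ and skew form $(e_i,e_j)=d_ib_{ij}$. The form may be degenerate. We define bases $e(t)$ by $e_j(0)=e_j$ and, for $k=k_t$,
\[
e_k(t)=-e_k(t-1),\qquad e_j(t)=e_j(t-1)+[b_{kj}(t-1)]_+\,e_k(t-1)\quad(j\neq k).
\]
Since $d_k[b_{ki}]_+=d_i[-b_{ik}]_+$, we have $(e_i(t),e_j(t))=d_ib_{ij}(t)$ for all $t$. Hence the linear map
\[
L\colon V\to V,\qquad Le_i=e_{\nu(i)}(N),
\]
preserves the form. For $1\le t\le N$ we write
\[
c_t=e_{k_t}(t-1),\qquad \delta_t=d_{k_t},\qquad h_t=\delta_t\hbar.
\]

\subsection{The quantum dilogarithm}

For $h>0$ and $|\im z|<\pi$, the \emph{quantum logarithm} and the \emph{quantum dilogarithm} are
\[
\phi_h(z)=-\frac{\pi h}{2}\int_{\R+\ii0}\frac{e^{-\ii\xi z}\,d\xi}{\sinh(\pi\xi)\sinh(\pi h\xi)},
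\qquad
\Phi_h(z)=\exp\Big(\frac1{2\pi\ii h}\int_{-\infty}^z\phi_h(u)\,du\Big).
\]
The first contour passes above the pole at $0$. Moving it upwards shows that $\phi_h(x)$ decays exponentially as $x\to-\infty$. The following elementary lemma supplies all the positivity that we need.

\begin{lemma}\label{lem:phi}
Let $\kappa_h(u)=\big(4h\cosh^2(u/2h)\big)^{-1}$. Then
\begin{equation}\label{eq:convolution}
\phi_h(z)=\int_\R\log(1+e^{z-u})\,\kappa_h(u)\,du\qquad(|\im z|<\pi).
\end{equation}
Consequently $\phi_h$ is real on $\R$, it satisfies $\phi_h(z)-\phi_h(-z)=z$, and
\[
\re\phi_h(z)>0\qquad\text{for }|\im z|\le\pi/2.
\]
\end{lemma}

\begin{proof}
The function $\kappa_h$ is the logistic probability density, whose Fourier transform is $\pi h\xi/\sinh(\pi h\xi)$. Thus, for real $x$,
\[
\phi_h''(x)=\frac1{2\pi}\int_\R\frac{\pi\xi}{\sinh(\pi\xi)}\,\frac{\pi h\xi}{\sinh(\pi h\xi)}\,e^{-\ii\xi x}\,d\xi=(\kappa_1*\kappa_h)(x).
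\]
The second derivative of $\log(1+e^x)$ is $\kappa_1(x)$. So the two sides of \eqref{eq:convolution} differ on $\R$ by an affine function. Both tend to $0$ at $-\infty$, so they agree on $\R$, and hence on the strip.

The identity $\phi_h(z)-\phi_h(-z)=z$ follows because $\log(1+e^w)-\log(1+e^{-w})=w$ and $\kappa_h$ is even. If $|\im w|\le\pi/2$, then $e^w$ is nonzero and has nonnegative real part. Hence $|1+e^w|>1$, which proves the last claim.
\end{proof}

In particular, for real $x$,
\begin{equation}\label{eq:Phi}
|\Phi_h(x)|=1,\qquad \lim_{x\to-\infty}\Phi_h(x)=1,\qquad
\Phi_h(x)\Phi_h(-x)=\Phi_h(0)^2\,e^{x^2/(4\pi\ii h)}.
\end{equation}

\subsection{Quantization of a loop}

A \emph{Weyl representation} of $V$ consists of a nonzero separable Hilbert space $\cH$ and a strongly continuous family of unitary operators $S(v)$, $v\in V$, such that
\[
S(v)S(w)=e^{-\pi\ii\hbar(v,w)}S(v+w).
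\]
Let $\hat v$ be the self-adjoint operator with $S(rv)=e^{\ii r\hat v}$ for $r\in\R$. The relation above is the integrated form of $[\hat v,\hat w]=2\pi\ii\hbar(v,w)$. It gives
\begin{equation}\label{eq:translation}
S(w)^*\,\hat v\,S(w)=\hat v+2\pi\hbar(w,v).
\end{equation}

\begin{definition}\label{def:quantization}
A \emph{quantization} of the loop $\gamma$ is an operator
\[
U=M\,\Phi_{h_N}(\hat c_N)\cdots\Phi_{h_1}(\hat c_1)
\]
on a Weyl representation, where $M$ is any unitary operator with $M^*S(v)M=S(Lv)$ for all $v\in V$.
\end{definition}

To compare this with the classical map, let $k=k_1$ and $j\ne k$. Conjugation by $\Phi_{h_1}(\hat c_1)$ turns $\hat e_j(1)$ into
\[
\hat e_j+[b_{kj}]_+\hat e_k-b_{kj}\,\phi_{h_1}(\hat e_k).
\]
This is \eqref{eq:classical} with $\log(1+e^x)$ replaced by the quantum logarithm. So the quantizations of $\gamma$ are the unitary operators that implement its quantum mutations on the logarithmic variables.

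\begin{remark}\label{rem:FG}
If the representation is irreducible, then by the Stone--von Neumann theorem $M$ exists exactly when $L$ preserves the central character, and $M$ is unique up to a phase.

The Hilbert space of \cite{FG} carries a second Weyl representation commuting with the first. Its mutation operators contain additional quantum dilogarithms of the second set of variables. These commute with every $S(v)$ and can be absorbed into $M$. Other sign conventions replace $B$ by $-B$ or $U$ by $U^{-1}$, and this affects none of our results.
\end{remark}

\section{Labelings of mutation loops}\label{sec:labelings}

In this section we fix a mutation loop $\gamma$.

\subsection{Monotone labelings}

\begin{definition}\label{def:labeling}
A \emph{labeling} of $\gamma$ is a family of real numbers $p_j(t)$, for $1\le j\le n$ and $0\le t\le N$, such that
\[
p_j(t)=p_j(t-1)\quad(j\ne k_t),\qquad p_{\nu(j)}(N)=p_j(0).
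\]
Its \emph{angles} at the mutation $k=k_t$ are
\begin{align*}
\alpha_t^-&=p_k(t-1)+p_k(t)-\sum_j[b_{kj}(t-1)]_+\,p_j(t-1),\\
\alpha_t^+&=\sum_j[-b_{kj}(t-1)]_+\,p_j(t-1)-p_k(t-1)-p_k(t).
\end{align*}
The labeling is called
\begin{enumerate}
\item \emph{monotone} if all angles are nonnegative and some angle is positive;
\item \emph{additive} if all angles vanish;
\item \emph{strictly subadditive} if $\alpha_t^->0>\alpha_t^+$ for all $t$.
\end{enumerate}
\end{definition}

The last term is taken from \cite{GP}, but we allow labels of either sign. Note that $p$ is monotone for $B$ if and only if $-p$ is monotone for $-B$.

We encode a labeling by the vectors $P_t=\sum_jp_j(t)e_j(t)\in V$.

\begin{lemma}\label{lem:vectors}
For every labeling and $1\le t\le N$,
\[
P_t=P_{t-1}-\alpha_t^-c_t,\qquad (P_{t-1},c_t)=(P_t,c_t)=\delta_t(\alpha_t^++\alpha_t^-),\qquad P_N=LP_0.
\]
\end{lemma}

\begin{proof}
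Write $k=k_t$, $b_j=b_{kj}(t-1)$ and $p_j=p_j(t-1)$. Expanding $e(t)$ in the basis $e(t-1)$ gives
\[
P_t-P_{t-1}=\Big(\sum_j[b_j]_+p_j-p_k-p_k(t)\Big)c_t=-\alpha_t^-c_t.
\]
Next, $(P_{t-1},c_t)=-\delta_t\sum_jb_jp_j=\delta_t(\alpha_t^++\alpha_t^-)$, and $(c_t,c_t)=0$. The last identity is the condition $p_{\nu(j)}(N)=p_j(0)$.
\end{proof}

\begin{remark}
Under the classical mutation \eqref{eq:classical} at step $t$, the sum $\sum_jp_jx_j$ increases by
\[
\alpha_t^+\log(1+y_k)+\alpha_t^-\log(1+y_k^{-1}).
\]
So a loop with a monotone labeling has no periodic point with positive coordinates.
\end{remark}

\begin{remark}\label{rem:extension}
Suppose that all $k_t$ lie in a $\nu$-invariant set $J$ of indices. Then $\gamma$ restricts to a loop of the submatrix $B|_J$. A monotone labeling of the restriction extends by zero to a monotone labeling of $\gamma$. Therefore the loops that receive a monotone labeling in Section~\ref{sec:applications} keep it when they occur inside a larger exchange matrix, for instance one with frozen vertices.
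\end{remark}

\subsection{The obstruction to monotonicity}

Let $\cA\subset\R^{2N}$ be the space of angle vectors $(\alpha_t^+,\alpha_t^-)_t$ of all labelings. We equip $\R^{2N}$ with the symplectic form
\[
\Omega(\alpha,\beta)=\sum_{t=1}^N\delta_t(\alpha_t^-\beta_t^+-\alpha_t^+\beta_t^-).
\]
The next lemma is a version of the Neumann--Zagier relation \cite{NZ}; for mutation loops compare \cite{Miz}.

\begin{lemma}\label{lem:isotropic}
The subspace $\cA$ is isotropic for $\Omega$.
\end{lemma}

\begin{proof}
Take two labelings, with vectors $P_t,Q_t$ and angles $\alpha,\beta$. By Lemma~\ref{lem:vectors},
\[
(P_t,Q_t)-(P_{t-1},Q_{t-1})=\alpha_t^-(Q_{t-1},c_t)-\beta_t^-(P_{t-1},c_t)=\delta_t(\alpha_t^-\beta_t^+-\alpha_t^+\beta_t^-).
\]
Summing over $t$ gives $\Omega(\alpha,\beta)=(LP_0,LQ_0)-(P_0,Q_0)=0$.
\end{proof}

\begin{theorem}\label{thm:alternative}
A mutation loop cannot have both a monotone labeling and a strictly subadditive labeling. If it has no nonzero additive labeling, then it has one of the two.
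\end{theorem}

\begin{proof}
If $\alpha$ comes from a monotone labeling and $\beta$ from a strictly subadditive one, then $\Omega(\alpha,\beta)<0$. This contradicts Lemma~\ref{lem:isotropic}.

A labeling is given by the $n+N$ numbers $p_j(0)$ and $p_{k_t}(t)$, subject to $n$ linear equations. So the space of labelings has dimension at least $N$. If there is no nonzero additive labeling, this space maps injectively to $\cA$. Hence $\cA$ is Lagrangian.

Assume that there is no monotone labeling. Then $\cA$ contains no nonzero vector with nonnegative entries. By Stiemke's theorem \cite{Sti}, there is a vector $u$ with positive entries such that
\[
\sum_t(\alpha_t^+u_t^++\alpha_t^-u_t^-)=0\qquad\text{for all }\alpha\in\cA.
\]
Put $\beta_t^+=-u_t^-/\delta_t$ and $\beta_t^-=u_t^+/\delta_t$. Then $\Omega(\alpha,\beta)=0$ for all $\alpha\in\cA$, so $\beta\in\cA$. The corresponding labeling is strictly subadditive.
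\end{proof}

\section{The spectrum of a loop with a monotone labeling}\label{sec:spectrum}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a mutation loop with a monotone labeling. Then every quantization $U$ of $\gamma$ has countable Lebesgue spectrum.
\end{theorem}

We fix $U$ and a monotone labeling. We also fix $s>0$ so small that
\begin{equation}\label{eq:s}
2s\,h_t(\alpha_t^++\alpha_t^-)\le1\qquad(1\le t\le N),
\end{equation}
and put $T_t=\exp(-s\hat P_t/2)$. Each $T_t$ is a positive injective self-adjoint operator, in general unbounded.

\subsection{A single mutation}

\begin{proposition}\label{prop:step}
Let $\psi\in\Dom T_{t-1}$. Then $\Phi_{h_t}(\hat c_t)\psi\in\Dom T_t$, and
\[
\|T_t\,\Phi_{h_t}(\hat c_t)\psi\|\le\|T_{t-1}\psi\|.
\]
The inequality is strict if $\psi\ne0$ and $\alpha_t^++\alpha_t^->0$.
\end{proposition}

\begin{proof}
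Write $h=h_t$ and $\alpha=\alpha_t^++\alpha_t^-$. If $\alpha=0$, then both angles vanish. By Lemma~\ref{lem:vectors}, $P_t=P_{t-1}$ and $(P_t,c_t)=0$. So $T_t=T_{t-1}$ commutes with the unitary operator $\Phi_h(\hat c_t)$, and equality holds.

Now let $\alpha>0$. The form is nondegenerate on the plane spanned by $P_{t-1}$ and $c_t$. By the Stone--von Neumann theorem we may identify $\cH$ with $L^2(\R;\mathcal K)$, for some Hilbert space $\mathcal K$, so that
\[
\hat c_t=x,\qquad \hat P_{t-1}=2\pi\ii h\alpha\,\frac{d}{dx}.
\]
Then $T_{t-1}=\exp(-\ii\,\ell\,d/dx)$, where $\ell=\pi h\alpha s$. By \eqref{eq:s} we have $0<\ell\le\pi/2$.

By the Paley--Wiener theorem, $\Dom T_{t-1}$ is the Hardy space of the strip $-\ell<\im z<0$. Its elements are the holomorphic functions whose $L^2$-norms on horizontal lines are bounded, identified with their boundary values on $\R$. The function $T_{t-1}\psi$ is the other boundary value $\psi(x-\ii\ell)$.

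Put $\theta=\alpha_t^-/\alpha\in[0,1]$ and $E(z)=\exp\big(\ii\theta z^2/(4\pi h)\big)$. Since $P_t=P_{t-1}-\alpha_t^-c_t$, we have
\[
\hat P_t=E(x)^{-1}\hat P_{t-1}E(x),\qquad\text{and so}\qquad T_t=E(x)^{-1}T_{t-1}E(x).
\]
Consider $F=E\Phi_h$. By Lemma~\ref{lem:phi}, the function
\[
f(z)\coloneqq2\pi\ii h\,\frac{F'(z)}{F(z)}=\phi_h(z)-\theta z=(1-\theta)\phi_h(z)+\theta\,\phi_h(-z)
\]
has positive real part for $|\im z|\le\pi/2$. As $|F|=1$ on $\R$, it follows that
\[
|F(x-\ii y)|=\exp\Big(-\frac1{2\pi h}\int_0^y\re f(x-\ii u)\,du\Big)<1\qquad(x\in\R,\ 0<y\le\ell).
\]
Thus multiplication by $F$ preserves the Hardy space. This shows that $\Phi_h(x)\psi\in\Dom T_t$, and that
\[
\|T_t\Phi_h(x)\psi\|=\|T_{t-1}F(x)\psi\|=\|F(x-\ii\ell)\,T_{t-1}\psi\|.
\]
If $\psi\neq0$, then $T_{t-1}\psi\ne0$, and the last norm is strictly smaller than $\|T_{t-1}\psi\|$.
\end{proof}

\begin{corollary}\label{cor:decrease}
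If $0\ne\psi\in\Dom T_0$, then $U\psi\in\Dom T_0$ and $\|T_0U\psi\|<\|T_0\psi\|$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:step} for $t=1,\dots,N$. At least one step is strict. Finally, $M^*T_0M=T_N$ because $P_N=LP_0$.
\end{proof}

\subsection{Absolute continuity}

We now pass to bounded operators and follow the argument of Putnam and Kato. For $a\in\R$, let
\[
R_a=(1+e^{sa}T_0^2)^{-1}=\big(1+e^{-s(\hat P_0-a)}\big)^{-1},\qquad D_a=U^*R_aU-R_a.
\]

\begin{lemma}\label{lem:smooth}
The operator $D_a$ is injective, and $0\le D_a\le1$. Moreover,
\begin{equation}\label{eq:smooth}
\sum_{m\in\Z}\|D_a^{1/2}U^m\psi\|^2\le\|\psi\|^2\qquad\text{for all }\psi\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives
\[
\langle\psi,R_a\psi\rangle=\max_{\chi\in\Dom T_0}\big(2\re\langle\psi,\chi\rangle-\|\chi\|^2-e^{sa}\|T_0\chi\|^2\big),
\]
and the maximum is attained at $\chi=R_a\psi$. Let $\psi\ne0$, so that this $\chi$ is nonzero. Use $U\chi$ as a test vector in the same formula for $U\psi$. Corollary~\ref{cor:decrease} then yields
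\[
\langle U\psi,R_aU\psi\rangle>\langle\psi,R_a\psi\rangle.
\]
So $D_a$ is positive and injective. Since $0\le R_a\le1$, we have $D_a\le1$. Finally,
\[
\sum_{m=-l}^{l}U^{-m}D_aU^m=U^{-l-1}R_aU^{l+1}-U^{l}R_aU^{-l}\le1
\]
for every $l\ge0$, which proves \eqref{eq:smooth}.
\end{proof}

\begin{proposition}\label{prop:ac}
The spectrum of $U$ is purely absolutely continuous.
\end{proposition}

\begin{proof}
Let $\eta=D_0^{1/2}\xi$. The moments of its spectral measure are
\[
\langle\eta,U^m\eta\rangle=\langle\xi,D_0^{1/2}U^m\eta\rangle.
\]
They are square-summable by \eqref{eq:smooth}, so this measure has an $L^2$ density. Such vectors $\eta$ are dense because $D_0$ is injective, and the absolutely continuous subspace is closed.
\end{proof}

\subsection{The multiplicity}

Far from the origin of phase space, $U$ moves states by the tropicalization of the loop. We need this for a single period only.

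\begin{lemma}\label{lem:tropical}
There are vectors $w,w'\in V$ and a unitary operator $G$ such that $(w',P_0)>(w,P_0)$ and
\[
U\,S(rw)-S(rw')\,G\longrightarrow0\qquad\text{strongly as }r\to+\infty.
\]
\end{lemma}

\begin{proof}
Define $\tau_t\colon V\to V$ by $\tau_t(v)=v-\delta_t^{-1}[(v,c_t)]_+\,c_t$. This map preserves $(v,c_t)$, so it is a bijection. We claim that for every $v$ there is a unitary operator $G_{t,v}$, independent of $r$, with
\begin{equation}\label{eq:onestep}
\Phi_{h_t}(\hat c_t)\,S(rv)-S(r\tau_t(v))\,G_{t,v}\longrightarrow0\qquad\text{strongly}.
\end{equation}
By \eqref{eq:translation}, every bounded Borel function $g$ satisfies
\[
g(\hat c_t)\,S(rv)=S(rv)\,g\big(\hat c_t+2\pi\hbar r(v,c_t)\big).
\]
If $(v,c_t)=0$, take $G_{t,v}=\Phi_{h_t}(\hat c_t)$. If $(v,c_t)<0$, take $G_{t,v}=1$, and use \eqref{eq:Phi} with dominated convergence. If $(v,c_t)>0$, take
\[
G_{t,v}=\Phi_{h_t}(0)^2\exp\big(\hat c_t^{\,2}/(4\pi\ii h_t)\big).
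\]
Then $\Phi_{h_t}(\hat c_t)=G_{t,v}\Phi_{h_t}(-\hat c_t)^{-1}$ by \eqref{eq:Phi}, and $\Phi_{h_t}(-\hat c_t)^{-1}S(rv)-S(rv)\to0$ strongly. Moreover, $G_{t,v}\hat vG_{t,v}^*$ is the operator attached to $v-\delta_t^{-1}(v,c_t)c_t=\tau_t(v)$. Hence $G_{t,v}S(rv)=S(r\tau_t(v))G_{t,v}$, and \eqref{eq:onestep} holds in this case too.

Given $w\in V$, put $w_0=w$, $w_t=\tau_t(w_{t-1})$ and $w'=L^{-1}w_N$. We compose \eqref{eq:onestep} for $t=1,\dots,N$ and use $MS(rw_N)=S(rw')M$. This gives the required limit, with $G=MG_{N,w_{N-1}}\cdots G_{1,w_0}$.

It remains to choose $w$. Let $z_t=(w_{t-1},c_t)$. By Lemma~\ref{lem:vectors},
\[
(w_t,P_t)-(w_{t-1},P_{t-1})=-\alpha_t^-z_t+(\alpha_t^++\alpha_t^-)[z_t]_+=\alpha_t^+[z_t]_++\alpha_t^-[-z_t]_+\ge0.
\]
These terms add up to $(w_N,P_N)-(w_0,P_0)=(w',P_0)-(w,P_0)$. Choose $t$ with $\alpha_t^++\alpha_t^->0$. Then $(P_t,c_t)\ne0$, so the functional $(\,\cdot\,,c_t)$ takes both signs. The map $w\mapsto w_{t-1}$ is onto, so we can choose $w$ for which the $t$-th term is positive.
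\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$, $w'$ and $G$ from Lemma~\ref{lem:tropical}, and put
\[
a(r)=\pi\hbar r\,(w+w',P_0),\qquad \varepsilon=\pi\hbar\,(w'-w,P_0)>0.
\]
By \eqref{eq:translation}, we have the strong limits
\[
S(rw)^*R_{a(r)}S(rw)=R_{\varepsilon r}\to0,\qquad S(rw')^*R_{a(r)}S(rw')=R_{-\varepsilon r}\to1
\]
as $r\to+\infty$. Write $D=D_{a(r)}$. Together with Lemma~\ref{lem:tropical}, these limits show that
\begin{equation}\label{eq:saturate}
\langle S(rw)\psi,\,D\,S(rw)\psi\rangle\longrightarrow\|\psi\|^2\qquad\text{for every }\psi\in\cH.
\end{equation}

The skew form is nonzero, so $\cH$ is infinite-dimensional. Fix $q\ge1$ and orthonormal vectors $\psi_1,\dots,\psi_q$. Put
\[
\xi_j=S(rw)\psi_j,\qquad \eta_j=D^{1/2}\xi_j.
\]
The vectors $\xi_j$ are orthonormal. Since $(1-D^{1/2})^2\le1-D$, the limit \eqref{eq:saturate} gives $\|\eta_j-\xi_j\|\to0$. Also $\|D^{1/2}\eta_j\|\ge\langle\xi_j,D\xi_j\rangle\to1$ and $\|\eta_j\|\le1$. Hence \eqref{eq:smooth} implies
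\[
\sum_{m\ne0}|\langle\eta_i,U^m\eta_j\rangle|^2\le\sum_{m\ne0}\|D^{1/2}U^m\eta_j\|^2\le\|\eta_j\|^2-\|D^{1/2}\eta_j\|^2\longrightarrow0.
\]

By Proposition~\ref{prop:ac} and the spectral theorem, $\cH$ is a direct integral of Hilbert spaces $\cH_\zeta$ over the unit circle with normalized Lebesgue measure, and $U$ acts on $\cH_\zeta$ as the scalar $\zeta$. The numbers $\langle\eta_i,U^m\eta_j\rangle$ are the Fourier coefficients of the function $\zeta\mapsto\langle\eta_i(\zeta),\eta_j(\zeta)\rangle$. So the Gram matrix of $\eta_1(\zeta),\dots,\eta_q(\zeta)$ tends to the identity matrix in $L^2$. Along a suitable sequence $r\to+\infty$, it does so almost everywhere.

Therefore $\dim\cH_\zeta\ge q$ for almost all $\zeta$. Since $q$ is arbitrary and $\cH$ is separable, the multiplicity is countably infinite almost everywhere.
\end{proof}

\section{Coxeter mutations and $Y$-systems}\label{sec:applications}

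\subsection{Coxeter mutations}

Let $B$ be indecomposable and acyclic. Number the indices so that $b_{ij}\ge0$ for $i<j$. The \emph{Coxeter mutation} is the sequence $1,2,\dots,n$, with $\nu$ the identity. Just before the mutation at $k$, the $k$-th row is $(|b_{kj}|)_j$. That mutation only reverses the signs in the $k$-th row and column, so the sequence is a loop.

The \emph{Cartan counterpart} of $B$ is $C=2-(|b_{ij}|)$, and $B$ is of \emph{finite type} if $C$ is.

\begin{theorem}\label{thm:coxeter}
If $B$ is of finite type, then its Coxeter mutation is periodic. Otherwise, every quantization of the Coxeter mutation has countable Lebesgue spectrum.
\end{theorem}

\begin{proof}
In finite type there are only finitely many seeds \cite{FZ07}, so the loop is periodic.

Otherwise $C$ is of affine or indefinite type. By \cite[Theorem~4.3]{Kac}, there is a vector $a$ with positive entries such that $Ca\le0$. The labeling $p_j(t)=-a_j$ has the angles
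\[
\alpha_k^-=-(Ca)_k\ge0,\qquad \alpha_k^+=2a_k>0.
\]
It is monotone, so Theorem~\ref{thm:main} applies.
\end{proof}

For quivers, the absolute continuity extends to the whole cluster modular group.

\begin{corollary}
Let $Q$ be a connected acyclic quiver that is not of Dynkin type. In the projective unitary representation of its cluster modular group constructed in \cite{FG}, every element of infinite order has purely absolutely continuous spectrum.
\end{corollary}

\begin{proof}
By \cite[Section~3]{ASS}, the cluster modular group is the group of automorphisms of the translation quiver $\Z Q$, modulo those that fix every vertex. The Coxeter mutation corresponds to the translation or its inverse. Since $Q$ is connected, an automorphism that preserves each translation orbit shifts all these orbits by the same amount. Hence the Coxeter mutation generates a subgroup of finite index.

Let $U$ represent an element of infinite order. Then some $U^m$ with $m\ge1$ is a scalar multiple of a nonzero power of the quantum Coxeter mutation. By Theorem~\ref{thm:coxeter} and Remark~\ref{rem:FG}, $U^m$ is absolutely continuous. So is $U$, because the map $\zeta\mapsto\zeta^m$ sends null sets to null sets.
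\end{proof}

\subsection{Bipartite recurrent matrices}

Let $B$ be indecomposable, with $n\ge2$. Suppose that the index set is $I_0\sqcup I_1$, and that $b_{ij}=0$ whenever $i$ and $j$ lie in the same part. The mutations within one part commute; let $\mu_{I_0}$ and $\mu_{I_1}$ be their products. The matrix is \emph{bipartite recurrent} if
\[
\mu_{I_0}B=\mu_{I_1}B=-B.
\]
Its \emph{bipartite loop} is $\mu_{I_0}$ followed by $\mu_{I_1}$, with $\nu$ the identity. Define nonnegative matrices $\Gamma$ and $\Delta$ by
\[
(\Gamma_{kj},\Delta_{kj})=\begin{cases}
([b_{kj}]_+,\,[-b_{kj}]_+)&\text{if }k\in I_0,\\
([-b_{kj}]_+,\,[b_{kj}]_+)&\text{if }k\in I_1.
\end{cases}
\]

\begin{lemma}[{cf.~\cite{GP}}]\label{lem:perron}
There is a vector $a$ with positive entries such that $\Gamma a=\rho_\Gamma a$ and $\Delta a=\rho_\Delta a$.
\end{lemma}

\begin{proof}
For $i,j\in I_1$, the $(i,j)$-entry of $\mu_{I_0}B$ is $(\Delta\Gamma-\Gamma\Delta)_{ij}$, and it vanishes by recurrence. The case $i,j\in I_0$ follows in the same way from $\mu_{I_1}B=-B$. The other entries of $\Gamma\Delta$ and $\Delta\Gamma$ are zero. Thus $\Gamma$ and $\Delta$ commute.

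The matrix $\Gamma+\Delta=(|b_{ij}|)$ is irreducible, so its Perron--Frobenius eigenspace is spanned by a positive vector $a$. Both $\Gamma$ and $\Delta$ preserve this line. The eigenvalue of a nonnegative matrix on a positive eigenvector is its spectral radius.
\end{proof}

\begin{theorem}\label{thm:bipartite}
Suppose that $\min(\rho_\Gamma,\rho_\Delta)\le2\le\max(\rho_\Gamma,\rho_\Delta)$ and $\rho_\Gamma\ne\rho_\Delta$. Then every quantization of the bipartite loop has countable Lebesgue spectrum.

In particular, if $\min(\rho_\Gamma,\rho_\Delta)<2$, then either the bipartite loop is periodic or all its quantizations have countable Lebesgue spectrum.
\end{theorem}

\begin{proof}
A mutation at $k'$ does not change the $k$-th row if $k\ne k'$ lie in the same part. So, just before the mutation at $k$, the positive and negative parts of the $k$-th row are $(\Gamma_{kj})_j$ and $(\Delta_{kj})_j$. Take $a$ from Lemma~\ref{lem:perron}. At the mutation at $k$, the labeling $p_j(t)=a_j$ has the angles
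\begin{equation}\label{eq:bipartite}
\alpha^-=(2-\rho_\Gamma)a_k,\qquad \alpha^+=(\rho_\Delta-2)a_k.
\end{equation}
Under our hypothesis, $p$ or $-p$ is monotone, and Theorem~\ref{thm:main} applies.

For the last sentence, it remains to consider the case where both spectral radii are less than $2$. The loop is then periodic, by \cite{GP} for skew-symmetric $B$ and by \cite{Chi} in general.
\end{proof}

The condition $\rho_\Gamma\ne\rho_\Delta$ cannot be dropped.

\begin{example}\label{ex:affine}
Let $B$ be the skew-symmetric matrix with $b_{12}=b_{23}=b_{34}=b_{41}=2$ and $b_{13}=b_{24}=0$. Take $d_i=1$ and $I_0=\{1,3\}$. Then $B$ is bipartite recurrent with $\rho_\Gamma=\rho_\Delta=2$, and its loop is not periodic \cite{GP}.

The radical of the skew form is spanned by $e_1+e_3$ and $e_2+e_4$. Consider the irreducible representation in which $\hat v=0$ on the radical. The vectors $c_t$ are
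\[
e_1,\quad e_3,\quad e_2+2e_1,\quad e_4+2e_3,
\]
so $\hat c_2=-\hat c_1$ and $\hat c_4=-\hat c_3$. By \eqref{eq:Phi}, the four quantum dilogarithms combine into two Gaussians. A direct computation gives $U^*\hat e_jU=-\hat e_j$ for all $j$. Thus $U^2$ is a scalar, and $U$ has pure point spectrum.
\end{example}

\begin{remark}
If $\rho_\Gamma>2$ and $\rho_\Delta>2$, then \eqref{eq:bipartite} shows that $-p$ is strictly subadditive. By Theorem~\ref{thm:alternative}, the bipartite loop has no monotone labeling. Our method says nothing about its spectrum.
\end{remark}

\subsection{Cartan-like loops}

For a general loop, consider the equivalence relation on pairs $(j,t)$ generated by
\[
(j,t-1)\sim(j,t)\quad(j\ne k_t),\qquad (\nu(j),N)\sim(j,0).
\]
A labeling is a function on the set of classes. The $N$ pairs $(k_t,t)$ lie in distinct classes.

We call $\gamma$ \emph{Cartan-like}, as in \cite{Miz}, if there are no other classes and $(k_t,t-1)\sim(k_t,t)$ for every $t$. The loops of the two previous subsections have this property. A labeling of a Cartan-like loop is just a vector $a\in\R^N$, where $a_t=p_{k_t}(t)$. Its angles have the form
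\[
\alpha^-=(2-A_+)a,\qquad \alpha^+=(A_--2)a
\]
for two nonnegative integer matrices $A_+$ and $A_-$. They record the exponents of the two monomials in the $T$-system of $\gamma$.

\begin{theorem}\label{thm:cartan}
Let $\gamma$ be Cartan-like, and suppose that $A_+$ or $A_-$ has spectral radius less than $2$. Then at least one of the following holds:
\begin{enumerate}
\item there is a positive vector $a$ with $A_+a<2a$ and $A_-a<2a$ in every entry;
\item every quantization of $\gamma$ has countable Lebesgue spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be one of $A_\pm$ with spectral radius less than $2$. Then $2-A$ has the nonnegative inverse $\sum_{m\ge0}2^{-m-1}A^m$. So there is no nonzero additive labeling, and every strictly subadditive labeling is positive. Now apply Theorems~\ref{thm:alternative} and~\ref{thm:main}.
\end{proof}

Condition (1) is the simultaneous positivity that Mizuno \cite{Miz} shows to be necessary for periodicity.

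\begin{example}
The period-one quivers of Fordy and Marsh \cite{FM} give loops with $N=1$ and $\nu$ an $n$-cycle. Their exchange relations are the recurrences
\[
z_{m+n}z_m=\prod_{j=2}^{n}z_{m+j-1}^{[b_{1j}]_+}+\prod_{j=2}^{n}z_{m+j-1}^{[-b_{1j}]_+}.
\]
These loops are Cartan-like, and the numbers $A_+$ and $A_-$ are the degrees of the two monomials. Suppose that the degrees are different, that one is at most $2$, and that the other is at least $2$. Then one of the constant labelings $\pm1$ is monotone. Hence the quantum evolution has countable Lebesgue spectrum.
\end{example}

\end{document}
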